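# Symplectic half-flat nilmanifolds beyond invariant structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti and Tomassini proved that exactly three of the 34 six-dimensional nilpotent Lie algebras give nilmanifolds with an *invariant* symplectic half-flat structure. We prove that the list does not change if invariance is replaced by one Killing field of constant length, by two arbitrary Killing fields, or by almost flatness with no symmetry. For 30 of the other 31 algebras, a symplectic half-flat metric can neither have a Killing field nor collapse with bounded curvature and diameter. We also treat solvmanifolds.

## 1. Introduction

A *closed tamed structure* on a connected 6-manifold is a pair (ω,ψ) of closed forms such that ψ = Re Ψ, where Ψ is a nowhere zero (3,0)-form for an almost complex structure J with ω(v,Jv) > 0 for v ≠ 0. The pair determines J and a metric, so on a closed manifold Aut(ω,ψ) is a compact Lie group. The structure is *symplectic half-flat* (SHF) if (ω,Ψ) is an SU(3)-structure. Put

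𝔫₀ = (0,0,0,0,0,0), 𝔫₁ = (0,0,0,0,0,12), 𝔫₂ = (0,0,0,0,12,13), 𝔫₃ = (0,0,0,12,13,23).

### Known results

- Conti and Tomassini [CT] proved that a nilmanifold has an invariant SHF structure if and only if its Lie algebra is 𝔫₀, 𝔫₂ or 𝔫₃.
- Fernández, Manero, Otal and Ugarte [FMOU] extended the classification to solvable Lie algebras.
- Fino and Salvatore [FS] showed that invariant closed tamed structures give no further solvmanifolds.
- Podestà and Raffero [PR] showed that a closed non-Kähler SHF manifold has an abelian automorphism algebra of dimension at most min(5,b₁).

Closed G₂-structures with T³-symmetry, a related setting, are studied in [YZ]. The classifications above all assume a transitive Lie algebra of local symmetries. To my knowledge, no classification of SHF nilmanifolds has appeared without this assumption. Averaging does not reduce to it, because the admissible 3-forms do not form a convex set.

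### New results

**Theorem 1.** There is a universal ε > 0 such that the following are equivalent for a six-dimensional nilmanifold M with Lie algebra 𝔤.

1. 𝔤 is 𝔫₀, 𝔫₂ or 𝔫₃.
2. M has an SHF structure with a nonzero Killing field of constant length.
3. M has a closed tamed structure with dim Aut ≥ 2, for example an SHF structure with two linearly independent Killing fields.
4. M has an SHF structure with max|sec|·diam² ≤ ε.

**Theorem 2.** Let M be a six-dimensional nilmanifold whose Lie algebra is one of the 30 algebras other than 𝔫₀,…,𝔫₃.

(a) Every closed tamed structure on M has finite automorphism group. Every SHF metric on M has finite isometry group.

(b) Every SHF metric on M with |sec| ≤ 1 and diam ≤ D has volume at least v(D) > 0, where v(D) does not depend on M.

**Theorem 3.** Let M be a closed aspherical 6-manifold with virtually polycyclic fundamental group, for example a solvmanifold. Suppose M has a closed tamed structure with infinite automorphism group. Then π₁M has a finite-index subgroup of one of two kinds:

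- a nilpotent group with Malcev algebra 𝔫₀, 𝔫₁, 𝔫₂ or 𝔫₃;
- ℤ × (L ⋊_A ℤ), where L ⊂ ℂ² is a lattice and A ∈ SL(2,ℂ) preserves L and has an eigenvalue off the unit circle.

Every group of the second kind is realised by an SHF manifold with a Killing field.

None of these structures is assumed invariant. The obstructions in Theorems 1 and 2 are proved for all closed aspherical 6-manifolds with nilpotent fundamental group.

### What is not proved

I do not classify SHF nilmanifolds with no hypothesis at all. For a single Killing field, one case is left open: 𝔤 = 𝔫₁ with a field of nonconstant length. The last remark of §6 reduces this case to the four-dimensional almost Kähler Calabi–Yau problem.

## 2. A cohomological inequality

**Lemma 4.** A Killing field X of a closed SHF manifold preserves ω and ψ.

*Proof.* The form ω is harmonic, so X preserves ω and J. Hence L_XΨ = ifΨ with f real. Writing Ψ = ψ + iψ̂, we get dι_Xψ = −fψ̂, so df∧ψ̂ + f dψ̂ = 0.

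The real form dψ̂ = −i dΨ has no (1,3) part, so it has type (2,2). The form df∧ψ̂ has type (3,1)+(1,3). Thus df∧ψ̂ = 0, and f is constant. Finally f∫ψ∧ψ̂ = −∫ψ∧dι_Xψ = 0, so f = 0. ∎

### The model

Let M be closed and aspherical, with Γ = π₁M. If Γ is nilpotent, M is homotopy equivalent to a nilmanifold M₀ = Γ\G, and the complex Λ𝔤* computes its real cohomology (Malcev; Nomizu [N]).

If Γ is virtually polycyclic, we use its algebraic hull ([R, Ch. IV], [Ba]). After passing to a finite-index subgroup, the following hold.

- Γ is a Zariski-dense group of integer points of a connected solvable ℚ-group H = G ⋊ T.
- G is unipotent of dimension 6, and T is a torus acting faithfully on 𝔤.
- Γ acts freely, properly and cocompactly on G = H/T (real points).
- The H-invariant forms (Λ𝔤*)^T compute the cohomology of M₀ = Γ\G.

The nilpotent case is T = 1. We write θ₀ for an invariant representative of the class of a closed form θ on M.

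Let Φ: (ℝ/ℤ) × M → M be smooth, with Φ(0,·) = id. Its *trace* γ ∈ Γ is the class of the loop Φ(·,x), and is central. By Zariski density γ is central in H. So γ = exp ξ, with ξ ∈ 𝔤 central and fixed by T.

The circle action exp(sξ) on M₀ induces the same homomorphism ℤ × Γ → Γ as Φ. Maps to aspherical spaces are determined up to homotopy by π₁. Therefore

$$\Big[\int_0^1 \iota_{\partial_s}\Phi^*\theta\,ds\Big]=[\iota_\xi\theta_0]\quad\text{for every closed form }\theta. \tag{1}$$

**Definition.** A triple (ξ,ω₀,ψ₀) on 𝔤 is *admissible* if ξ is central, ω₀ ∈ Λ²𝔤* and ψ₀ ∈ Λ³𝔤* are closed, and β₀ = ι_ξψ₀ satisfies

ω₀∧β₀² ≠ 0 and (ω₀+sβ₀)³ ≠ 0 for all s ∈ ℝ.

**Lemma 5.** Let (ω,ψ) be a closed tamed structure on M, and let ξ be central and T-fixed. Suppose a representative w of [ι_ξψ₀] satisfies

$$3\Big(\int_M\omega^2\wedge w\Big)^2<4\int_M\omega^3\int_M\omega\wedge w^2. \tag{2}$$

Then (ξ,ω₀,ψ₀) is admissible. Moreover, (2) holds for w = ι_Xψ whenever X is a vector field that is not identically zero.

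*Proof.* An invariant 6-form is determined by its integral. So (2) gives ω₀∧β₀² ≠ 0, hence ξ ≠ 0 and β₀³ = 0. It also says that the quadratic polynomial (ω₀+sβ₀)³ has negative discriminant.

Now let w = ι_Xψ. This form has type (2,0)+(0,2), so ω+sw tames J for every s. Where X ≠ 0, the kernel of w is ⟨X,JX⟩, and ω∧w² > 0. Thus ∫(ω+sw)³ is an everywhere positive polynomial of degree exactly two, which gives (2). ∎

The pointwise positivity here is the six-dimensional form of the G₂ inequality (ι_Xφ)²∧φ > 0, used for invariant structures in [CF].

## 3. Admissible triples

**Proposition 6.** Let 𝔤 be a six-dimensional nilpotent Lie algebra with an admissible triple (ξ,ω,ψ). Then 𝔤 ≅ 𝔫_k for some k ≤ 3. If k = 1, then 𝔶 = ker(ι_ξω)/ℝξ is isomorphic to (0,0,0,12); in particular ξ ∉ [𝔤,𝔤].

*Proof.* The forms α = ι_ξω and β = ι_ξψ are closed, because ξ is central. The kernel of β is a plane containing ξ on which ω is nondegenerate. Choose τ ∈ ker β with α(τ) = 1, and let V be the ω-orthogonal complement of ker β. Let 𝔤* = ℝη ⊕ ℝα ⊕ V* be dual to 𝔤 = ℝξ ⊕ ℝτ ⊕ V. Then

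ω = η∧α + σ, ψ = η∧β + α∧κ + χ, dη = φ + α∧c,

with σ, β, κ, χ, φ, c ∈ ΛV*. By admissibility, the wedge product is definite on the plane ⟨σ,β⟩ ⊂ Λ²V*.

For e ∈ ΛV* write de = δe + α∧De. Here δ is the differential of 𝔶 ≅ V, and D is the nilpotent derivation induced by τ. Both take only the value zero in top degree. Expanding dω = dβ = d²η = dψ = 0 gives

$$\delta\sigma=\delta\beta=D\beta=0,\qquad \phi=-D\sigma,\qquad D^2\sigma=-\delta c,\qquad c\wedge\beta=\delta\kappa-D\chi. \tag{3}$$

The operator D is skew for the wedge product on Λ²V*. Hence

$$\phi\wedge\sigma=\phi\wedge\beta=0,\qquad \phi\wedge\phi=-\sigma\wedge D^2\sigma=\sigma\wedge\delta c=0. \tag{4}$$

It suffices to find a three-dimensional space W of closed 1-forms with d𝔤* ⊂ Λ²W. Indeed, GL(W) is transitive on the subspaces of Λ²W of each dimension k, so this gives 𝔤 ≅ 𝔫_k. There are three four-dimensional nilpotent Lie algebras to consider.

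*Case 1: 𝔶 = (0,0,12,13).* The closed 2-forms are spanned by e¹², e¹³, e¹⁴, e²³. Modulo its radical, the wedge product on them has signature (1,1). There is no definite plane, so this case does not occur.

*Case 2: 𝔶 = (0,0,0,12).* Let P = ⟨e¹,e²⟩. It is the annihilator of the centre of 𝔶, so D preserves it. The closed 2-forms are P∧V* and the exact ones are Λ²P. Thus H²(𝔶) = P ⊗ (V*/P), with signature (2,2).

The orthogonal complement of ⟨[σ],[β]⟩ is definite. So (4) gives [φ] = 0, that is, φ ∈ Λ²P. Now D kills [σ] and [β], and it is skew and nilpotent on their definite complement. Hence D = 0 on P ⊗ (V*/P). Since D is traceless on both factors, it vanishes on both:

DP = 0, DV* ⊂ P.

It follows that δκ and Dχ lie in the two-dimensional space Λ²P∧V*. Wedging with β is injective on V* and maps P into, hence onto, that space. By (3), c ∈ P. Take W = P ⊕ ℝα.

*Case 3: δ = 0.* Write χ = b∧β with b ∈ V*. By (3), c = −Db, so d(η+b) = φ. Also σ, β ∈ ker D². If D = 0, then 𝔤 is abelian. Otherwise, since D preserves the symplectic form β, its Jordan type on V* is (4), (2,2) or (2,1,1).

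- *Type (4).* Take De¹ = 0 and Deⁱ = eⁱ⁻¹. On 2-forms, ker D² = ⟨e¹², e¹³, e¹⁴−e²³⟩, which contains no definite plane.
- *Type (2,2).* Take De³ = e¹, De⁴ = e² and P = ⟨e¹,e²⟩. On 2-forms, ker D² = P∧V*. So φ = −Dσ ∈ Λ²P. Take W = P ⊕ ℝα. Here k ≥ 2.
- *Type (2,1,1).* Write D = p∧ι_z with p(z) = 0. Since Dβ = 0, p is proportional to ι_zβ. By definiteness, q = ι_zσ is independent of p. We have Dq = 0 and φ = −p∧q. Take W = ⟨α,p,q⟩. Here k = 2.

Thus k = 1 occurs only in Case 2. There 𝔤/ℝξ is nonabelian, so ξ ∉ [𝔤,𝔤]. ∎

**Lemma 7.** On 𝔫₁ there are no ω, ψ and central plane 𝔱 such that (ξ,ω,ψ) is admissible for every nonzero ξ ∈ 𝔱.

*Proof.* Let ζ span [𝔫₁,𝔫₁]. For any closed 2-form θ, the 1-form ι_ζθ vanishes on the centre, which has codimension two. Hence ι_ζ(λω + ι_ξψ) = 0 for some nonzero (λ,ξ) ∈ ℝ ⊕ 𝔱.

Admissibility forces λ = 0. Then ξ and ζ lie in the symplectic plane ker ι_ξψ, and ω(ξ,ζ) = 0. So they are proportional, contrary to Proposition 6. ∎

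## 4. Continuous symmetry

**Proof of Theorem 2(a).** An infinite compact Lie group contains a circle. Let X generate a circle in Aut(ω,ψ), with trace exp ξ. By (1), [ι_Xψ] = [ι_ξψ₀]. Lemma 5 and Proposition 6 give 𝔤 ≅ 𝔫_k, a contradiction. The statement about isometries follows from Lemma 4. ∎

**Proof of (3) ⇒ (1) in Theorem 1.** By the preceding argument 𝔤 ≅ 𝔫_k, and every nontrivial homomorphism S¹ → Aut has nontrivial trace. So the identity component of Aut is not SU(2) or SO(3), and it contains a 2-torus.

Let X₁, X₂ generate its circle factors, with traces exp ξ₁ and exp ξ₂. Apply Lemma 5 to s₁X₁+s₂X₂. It shows that s₁ξ₁+s₂ξ₂ gives an admissible triple for every real (s₁,s₂) ≠ 0. Lemma 7 excludes 𝔫₁. ∎

**Proof of (1) ⇒ (2), (3), (4).** Take an invariant SHF structure from [CT]. The centre of 𝔤 has dimension at least three, and it acts by automorphisms whose generators have constant length.

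These Lie algebras have contracting dilation automorphisms. Pulling the structure back by them leaves the curvature bound unchanged and makes the diameter tend to zero. ∎

**Proof of Theorem 3.** Pass to a finite cover as in §2. A circle action lifts after multiplying its period. We obtain a T-invariant admissible triple, and we use the notation of Proposition 6. If T = 1 we are done, so assume T ≠ 1.

The eigenvalues of Γ on 𝔤 are algebraic integers, and the characteristic polynomials are rational. If all had modulus one, Kronecker's theorem would make them roots of unity of bounded order. The Zariski-dense image of Γ in T would then be finite, which is impossible. So some t in this image has an eigenvalue off the unit circle.

The torus T preserves V and ker β. It fixes ξ and α, so it acts unipotently, hence trivially, on ker β. An orthonormal basis of the definite plane ⟨σ,β⟩ gives the real and imaginary parts of a complex volume form Ω on V. Thus V ≅ ℂ² and T ⊂ SL(2,ℂ).

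Let V₊ and V₋ be the complex eigenlines of t. The moduli of its eigenvalues grade 𝔤 = V₋ ⊕ ker β ⊕ V₊ in degrees −1, 0, 1. Therefore δ = 0 and c = 0. Also N = ad τ preserves the real planes V±, so N² = 0 on V.

By (3), 0 = D²Ω = 2Ω(N·,N·). Hence N vanishes on one of V±. Since β pairs V₊ and V₋ perfectly and Dβ = 0, it vanishes on both. So D = 0, φ = 0, and 𝔤 is abelian.

Now [H,H] = V. The discrete group L = Γ∩V contains [Γ,Γ], which is Zariski dense in V, so L is a lattice. The group Γ/L is abelian of rank two, and the central element γ has infinite order in it. Choose g so that γ and g generate a finite-index subgroup of Γ/L. Then ⟨γ⟩ × (L ⋊ ⟨g⟩) has finite index in Γ and has the required form.

Conversely, given (L,A), write A = exp B with B ∈ 𝔰𝔩(2,ℂ). Let κ₀ be the standard Kähler form on ℂ², κ_t = (exp tB)*κ₀, and Ω = dz₁∧dz₂. Set

ω = Im Ω + dθ∧dt, Ψ = (Re Ω − iκ_t)∧(dθ + i dt).

This is an SU(3)-structure on S¹ times the mapping torus of A on ℂ²/L. Both ω and ψ = Re Ω∧dθ + κ_t∧dt are closed, and ∂_θ preserves them. Invariant examples of this type appear in [FMOU]. ∎

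## 5. Metrics without symmetry

A short central deck transformation can replace the Killing field.

**Proposition 8.** There is a universal ε₀ > 0 with the following property. Let M be a closed aspherical SHF manifold with nilpotent Γ. Suppose |sec| ≤ 1 and inj(M̃) ≥ r, where r ≤ 1. If a central element γ = exp ξ ≠ 1 moves every point of M̃ by at most ε₀r, then (ξ,ω₀,ψ₀) is admissible.

*Proof.* Rescale so that r = 1. Below, C denotes universal constants. The scalar curvature of an SHF metric is a negative constant times the squared norm of the intrinsic torsion [BV]. Hence |∇ψ| ≤ C.

Put X(x) = exp_x⁻¹(γx) and Φ_s(x) = exp_x(sX(x)). Since γ is central, both descend to M. There Φ₀ = Φ₁ = id, with trace γ. By (1), the form

$$w(e,e')=\int_0^1\psi(\partial_s\Phi_s,\;d\Phi_s e,\;d\Phi_s e')\,ds$$

represents [ι_ξψ₀]. Reparametrising s to make the loop smooth does not change w.

Let P be parallel transport along the short geodesic from x to γx, and let e be a unit vector. Jacobi field comparison puts exp_{γx}(Pe/4) within Cε₀ of exp_x(e/4). The latter point is within ε₀ of its γ-image exp_{γx}(dγ(e)/4). The exponential map is uniformly bi-Lipschitz at this scale, so |dγ − P| ≤ Cε₀.

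Now dΦ_s(e) is a Jacobi field along a geodesic of length at most ε₀, with end values e and dγ(e). In a parallel frame it therefore stays within Cε₀ of e. Consequently

|w − ι_Xψ| ≤ Cε₀|X|.

For an SU(3)-structure, ω³ = 6 vol, ω²∧ι_Xψ = 0 and ω∧(ι_Xψ)² = 2|X|² vol. So for small ε₀,

|∫ω²∧w| ≤ Cε₀∫|X| and ∫ω∧w² ≥ ∫|X|² > 0.

Cauchy–Schwarz gives (2), and Lemma 5 applies. ∎

Suppose now that |sec| ≤ 1 and diam ≤ D. Guth [G] proved that the universal cover of a closed aspherical n-manifold contains a unit ball of volume at least c(n) > 0. By Bishop–Gromov and [CGT], all unit balls of M̃ then have volume at least v₀(D) > 0, and inj(M̃) ≥ r(D) > 0.

Consider a sequence M_i with these bounds, with base points x_i ∈ M̃_i. Call a sequence γ_i ∈ Γ_i *bounded* if d(x_i,γ_ix_i) is bounded. Call it *small* if, for every R, its displacement tends to zero uniformly on B_R(x_i). The commutator of a small sequence with a bounded one is small. We also use the following observation.

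(∗) If S_i ⊂ Γ_i are uniformly bounded sets with |S_i| → ∞, there are distinct g_i, h_i ∈ S_i with g_i⁻¹h_i small.

Indeed, balls of fixed radius are uniformly totally bounded, and hence so are the spaces of 1-Lipschitz maps between them. The pigeonhole principle and a diagonal argument give (∗).

**Proof of Theorem 2(b).** Suppose vol(M_i) → 0. The number of elements moving x_i by at most D+1 is at least v₀(D)/vol(M_i). By (∗), there is a small sequence γ_i ≠ 1.

The group Γ_i is generated by elements moving x_i by at most 3D. If γ_i is not central, replace it by a nontrivial commutator with such a generator. After at most five steps we have a small sequence of nontrivial central elements.

The displacement function of a central element descends to M_i, so it tends to zero uniformly on M̃_i. Propositions 8 and 6 give a contradiction. ∎

**Proof of (4) ⇒ (1) in Theorem 1.** If no ε works, rescaling gives counterexamples M_i with |sec| ≤ 1 and diam → 0. By Theorem 2(b) we may assume that all have Lie algebra 𝔫₁.

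Choose noncommuting generators g_i, h_i that move x_i by at most 3 diam(M_i). Applying (∗) to their powers gives small sequences g_i^{a_i} and h_i^{b_i} with a_ib_i ≠ 0. Their commutator [g_i,h_i]^{a_ib_i} is nontrivial, central and small, and its logarithm lies in [𝔤,𝔤]. This contradicts Propositions 8 and 6. ∎

## 6. Killing fields of constant length

The algebra 𝔫₁ does have an admissible triple. With de⁴ = e¹², take ξ = e₆, ω = e¹⁴+e²³+e⁶⁵ and ψ = e⁶∧(e¹³+e⁴²). So the remaining implication (2) ⇒ (1) needs an obstruction beyond Lemma 5. We obtain it from holomorphic tori.

### 6.1 Continuation of tori

Following Donaldson [D], call a pair (β,σ) of closed 2-forms on a 4-manifold Y *definite* if every nonzero combination is nondegenerate. Such a pair determines an almost complex structure I with c₁ = 0. Its complex lines are the planes on which β and σ both vanish.

Call two definite pairs *isotopic* if a smooth path of definite pairs joins them and the cohomology classes span a fixed plane along the path. Linear changes with coefficients constant on Y then make the classes themselves constant, without changing I.

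Let Y be closed and aspherical, with nilpotent fundamental group and Malcev algebra (0,0,0,12). A *central torus* is an embedded I-holomorphic torus whose fundamental group maps isomorphically onto the centre of π₁Y. It is null-homologous over ℝ, since closed invariant 2-forms vanish on the centre.

**Lemma 9.** Let (β_t,σ_t), for t in an interval, be a smooth path of definite pairs on Y with ∂_tβ_t = dB_t and ∂_tσ_t = dS_t. The pairs (t,Σ), with Σ a central I_t-torus, form a smooth 3-manifold. It has a unique vector field covering ∂_t whose normal velocity v satisfies

$$(\iota_v\beta_t+B_t)|_\Sigma\ \text{ is exact.} \tag{5}$$

The flow of this field exists over the whole interval. In particular, the spaces of central tori at different times are diffeomorphic.

*Proof.* The local argument is McLean's [M]. For a normal field v, put a = ι_vβ_t|_Σ. This identifies the normal bundle with T*Σ. Write ι_vσ_t|_Σ = Ka. The endomorphism K has no real eigenvalue, because every σ_t−λβ_t is nondegenerate. So a∧Ka is a definite quadratic form in a.

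Restricting β_t and σ_t to nearby tori gives a map into pairs of 2-forms of integral zero. Its linearisation is the elliptic operator a ↦ (da, dKa). The scalar operator f ↦ dK df is an isomorphism from functions modulo constants onto 2-forms of integral zero. Hence the linearisation is onto, and a ↦ [a] identifies its kernel with H¹(Σ;ℝ). The implicit function theorem gives the manifold and the vector field.

*Area bound.* Choose a smooth family of I_t-Hermitian metrics, with fundamental forms ν_t. Along a flow line let 𝒜 = ∫_Σν_t be the area. On Σ, the form a+B_t is exact and Ka+S_t is closed, so

∫_Σ (a+B_t)∧(Ka+S_t) = 0.

On a compact time interval this gives ‖v‖² ≤ C(‖v‖𝒜^{1/2}+𝒜), in the L² norm on Σ. Thus ‖v‖² ≤ C𝒜, and

|d𝒜/dt| = |∫_Σ (∂_tν_t + ι_v dν_t)| ≤ C𝒜.

So the area stays bounded for bounded time.

*Compactness.* Gromov compactness for curves of bounded area [Ye] applies to any sequence on a flow line with convergent times. No essential loop can be pinched, because the tori are π₁-injective. The limit is therefore a holomorphic map of a smooth torus, possibly with spheres attached.

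This map is an unbranched cover of a simple torus. The cover has degree one, because the centre of a torsion-free nilpotent group is closed under taking roots. The torus is null-homologous, so it is embedded by the adjunction formula.

If nonconstant spheres occurred, one would meet the torus, and their intersection number would be positive [MS]. This is impossible for a null-homologous torus. So a subsequence converges smoothly to a central torus, and the flow line extends. ∎

### 6.2 An obstruction on S¹ × N

Let N be a closed aspherical 5-manifold with nilpotent fundamental group and Malcev algebra 𝔫 = (0,0,0,0,12). A circle-invariant closed tamed structure on S¹ × N has the form

$$\omega=d\theta\wedge\alpha+\sigma,\qquad \psi=d\theta\wedge\beta+\rho, \tag{6}$$

with α, σ, β, ρ closed forms on N. The form α has no zeros. By the pointwise argument in Lemma 5, (β,σ) is definite on ker α.

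**Lemma 10.** Let Π ⊂ ker α be a plane on which β and σ vanish, and let α(u) = 1. Then Ξ = (ι_uρ + ι_uβ∧ι_uσ)|_Π is nonzero.

*Proof.* Lift Π ⊕ ℝu to the 3-plane L ⊂ T(S¹×N) on which dθ = ι_uσ. By (6), L is Lagrangian and ψ|_L = α∧Ξ. Let E = ⟨e₁,e₂⟩ ⊂ L be the lift of Π. Its ω-orthogonal space is L ⊕ ℝ∂_θ.

Suppose Ξ = 0. Then ψ(e₁,e₂,·) vanishes on that space, so it equals ι_yω for some y ∈ E. Since Jy lies in the complex span of e₁ and e₂, evaluating on Jy gives ω(y,Jy) = 0. Thus y = 0 and ψ(e₁,e₂,·) = 0. This makes E a complex line, which is impossible because ω|_E = 0. ∎

**Proposition 11.** In (6), suppose that the periods of α are discrete and that ker α₀ ⊂ 𝔫 is nonabelian. Then, on a leaf Y of ker α, the pair (β,σ) is not isotopic to the real and imaginary parts of a holomorphic symplectic form.

*Proof.* The manifold N fibres over a circle with connected fibre Y. The fibre is aspherical, with Malcev algebra 𝔶 = ker α₀ ≅ (0,0,0,12). Let Z be the three-dimensional centre of 𝔫. Then F = Z∩𝔶 is the centre of 𝔶, and Z = F ⊕ ℝτ with α₀(τ) = 1.

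Let ζ span [𝔫,𝔫]. Every closed invariant 2-form vanishes on ζ∧Z, and every closed invariant 3-form vanishes on Z. In particular β₀|_Z = (α₀∧e₀)|_Z for a closed invariant 1-form e₀. Choose a closed form e on N in the class of e₀, and put

β′ = β − α∧e, ρ′ = ρ − e∧σ.

Both forms are closed, and their invariant representatives vanish on Z.

Suppose the isotopy exists. A compact complex surface with trivial canonical bundle and b₁ = 3 is a primary Kodaira surface, a holomorphic bundle of elliptic curves over an elliptic curve [BHPV]. Its central tori are exactly the fibres. By Lemma 9, the central tori of (β,σ)|_Y form a compact connected surface ℳ.

On the cyclic cover ℝ × Y, write α = dt, β′ = β_t + dt∧B_t and σ = σ_t + dt∧S_t. Lemma 9 applies. Let Σ_t be a flow line, with velocity u = ∂_t+v. By (5), ι_uβ − e is exact on Σ_t, while ι_uσ is closed on Σ_t. Therefore

∫_{Σ_t} ι_uρ′ = ∫_{Σ_t} (ι_uρ + e∧ι_uσ) = ∫_{Σ_t} Ξ.

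By Lemma 10, this is a nowhere zero continuous function on the space of all central tori in fibres of N. That space is an ℳ-bundle over the circle, so it is compact and connected. Let t₀ be the period of the base, and let L_n be the chain swept out for 0 ≤ t ≤ nt₀. Then, for some c > 0,

$$\Big|\int_{L_n}\rho'\Big|\ge cn. \tag{7}$$

We now show that these integrals are bounded. Close up L_n by a path in ℳ whose length is bounded independently of n. Since π₁Σ₀ is central in π₁N, the result is a map T³ → N. Let f₁, f₂ ∈ F and nt₀τ+y_n, with y_n ∈ 𝔶, be the logarithms of the images of its three generators.

By (5), β′ has integral zero on the cylinder swept out by any loop of Σ₀. The closing path contributes only a bounded amount. Computing periods with invariant forms, and using β′₀|_Z = 0, we get

β′₀(y_n,f_j) = O(1) for j = 1, 2.

The form β′₀ is nondegenerate on 𝔶, because ∫_Yβ² ≠ 0, and F is Lagrangian for it. So y_n is bounded modulo F. Since ρ′₀|_Z = 0,

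∫_{L_n}ρ′ = ±ρ′₀(nt₀τ+y_n, f₁, f₂) + O(1) = O(1).

This contradicts (7). ∎

### 6.3 Proof of (2) ⇒ (1) in Theorem 1

By §4 we may assume that 𝔤 = 𝔫₁ and that Aut is one-dimensional. The Killing field X, of constant length ℓ, then generates a circle action. By Proposition 6, its orbits are nonzero in H₁(M;ℝ).

Averaging an integral closed 1-form that is nonzero on the orbit class gives a fibration M → S¹ transverse to the orbits. If N is a component of a fibre, the action map S¹ × N → M is a finite cover. The lifted structure has the form (6), with X = ∂_θ, and ker α₀ is nonabelian by Proposition 6.

The SU(3) identities give β∧σ = 0 and β² = ℓ²σ² on ker α. So the closed form Ω = β + iℓσ satisfies Ω² = 0 there. If α has discrete periods, this already contradicts Proposition 11.

In general, round the periods to obtain closed forms α_q with q[α_q] integral and α_q−α = O(1/q) in every C^k norm. For large q, replacing α by α_q in (6) keeps the structure tamed and the kernel in 𝔫 nonabelian. The leaves Y of ker α_q have uniformly bounded local geometry and volume O(q). Hence, in Sobolev norm,

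$$\|\Omega^2|_Y\|_{H^5}=O(q^{-1/2}). \tag{8}$$

Give the leaves metrics for which β and σ are self-dual, chosen to converge smoothly as metrics on ker α_q when q → ∞. Since b⁺(Y) = 2, the forms β and σ span the self-dual harmonic forms.

By Hodge theory, a self-dual form s can be written as s = (db)⁺ + s_H with s_H harmonic. Set Rs = db + s_H. Then Rs is closed and (Rs)⁺ = s. The identity ‖db‖² = 2‖(db)⁺‖² bounds R on L² independently of Y. This use of the identity comes from [D], and it also appears in [O]. Since dRs = 0 and d\*Rs = 2d\*s, local elliptic estimates bound R on H⁵ uniformly in q.

We seek h = R(fΩ̄), with f a complex function, such that (Ω+h)² = 0. This equation reads

$$f=-\frac{\Omega^2+R(f\bar\Omega)^2}{2\,\Omega\wedge\bar\Omega}.$$

The space H⁵ is an algebra that embeds in C², with uniform constants. By (8), the contraction principle gives a solution with ‖h‖_{H⁵} = O(q^{-1/2}). It is smooth, because dh = 0 and d\*h = 2d\*(fΩ̄) form a first-order system in h whose symbol is a small perturbation of that of d+d\*.

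Thus Ω+h is closed, has square zero, and has nowhere zero product with its conjugate. It is therefore holomorphic symplectic. The real and imaginary parts of Ω+sh, for 0 ≤ s ≤ 1, are definite pairs whose classes span ⟨[β],[σ]⟩. This contradicts Proposition 11 and completes the proof of Theorem 1. ∎

**Remark (the open case).** If |X| is not constant, we still have β∧σ = 0 on ker α. On Y, the form σ′ = σ − R(fβ), with f = (β∧σ)/β², is close to σ and satisfies β∧σ′ = 0. So σ′ is compatible with an almost complex structure for which β is anti-invariant.

Suppose the Calabi–Yau equation σ″² = const·β² has a compatible solution in [σ′], as Donaldson's conjectural estimates [D] predict. Then the linear path from σ′ to σ″ contradicts Proposition 11. Under this unproved assumption, the words "of constant length" can be deleted from Theorem 1.
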